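# Sharp model-free lower bounds for basket options on $d$ assets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lowest price of a basket call that is compatible with given marginal distributions of $d\ge3$ assets. The candidate is the price of a portfolio that is long one call and short one put on each asset. We prove that it is sharp in two settings where the marginal densities are neither identical nor monotone. The first is the Black–Scholes model with unequal weights and volatilities. If no asset dominates the basket, the bound is sharp at every strike for all sufficiently short maturities. For any basket and any maturity, it is sharp outside an explicit interval of strikes. The second setting is a class of right-skewed unimodal distributions, for which the bound is sharp at every strike and joint mixability is characterized by one inequality. In the cases that cover every strike, a single copula attains the bound, so the basket has a least element in convex order.

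**Keywords:** Basket options, Fréchet–Hoeffding bounds, joint mixability, convex order, model-free option pricing.

**AMS classification:** 60E15, 62H05, 91G20.

## 1. Introduction

Vanilla options reveal the risk-neutral distribution of each asset, but they say nothing about the copula. The price of a multi-asset option is then known only up to an interval. For a basket call, the upper endpoint is attained by the upper Fréchet–Hoeffding bound in every dimension (Hobson, Laurence and Wang, 2005a). The lower endpoint is known for two assets, where the lower Fréchet–Hoeffding bound is a copula (Hobson, Laurence and Wang, 2005b). For $d\ge3$ this bound is only a quasi-copula. Lux and Papapantoleon (2017) showed how quasi-copulas still yield bounds for options on the minimum or maximum, but their method does not reach baskets.

In risk aggregation the same problem appears as the search for a least sum in convex order, which need not exist (Bernard, Jiang and Wang, 2014). Wang and Wang (2016) characterized joint mixability for monotone densities. Jakobsons, Han and Wang (2016) then found the least sum for heterogeneous decreasing densities; see also Blanchet, Lam, Liu and Wang (2020). These results do not cover lognormal marginals, although numerical evidence suggests that the same bound is sharp more widely. Recently, Abou Daya, Bernard and Vanduffel (2026) bracketed the lower bound for lognormal baskets within $0.1\%$, using two strikes per asset. They solve three special cases and report that they know of no general optimality result for $d\ge3$.

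In this paper we show that two strikes per asset are exactly optimal in broad classes of models. Let $\mathsf C_i$ and $\mathsf P_i$ be the call and put prices on the $i$-th asset, and set

$$
\Lambda(K)=\sup\Big\{\sum_{i=1}^d\big(\mathsf C_i(a_i+L)-\mathsf P_i(a_i)\big)\colon\ L\ge0,\ a_1+\dots+a_d+L=K\Big\}.\tag{1.1}
$$

This is a reformulation of the bounds in the risk aggregation papers above, and it uses the test functions of Embrechts and Puccetti (2006). Our contribution is its sharpness.

In Section 3 we show that a convexity property of the lower Fréchet–Hoeffding bound produces an optimal dependence structure in the tails. This gives sharpness outside an explicit interval of strikes, and it reduces the remaining strikes to a mixability problem. In Section 4 we solve that problem for all convex transforms of a trapezoidal distribution. In Section 5 we solve it for Black–Scholes baskets without a dominant asset, at short maturities.

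We do not settle every lognormal basket. Outside the cases of Section 5, sharpness inside the interval remains open, and our threshold for the maturity is not explicit.

## 2. Notation and preliminary results

Let $d\ge2$. Increasing means non-decreasing. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$. Interest rates are zero, and the basket weights are absorbed into the assets $S_1,\dots,S_d$. These are non-negative and integrable, with distribution functions $F_i$ and quantile functions $q_i$. With $\Sigma=S_1+\dots+S_d$, the sharp lower bound is

$$
\underline\pi(K)=\inf_C\mathbb E_C[(\Sigma-K)^+],
$$

where $C$ ranges over all $d$-copulas. A *coupling* of finite measures of equal mass is a measure having them as its marginals. Measures on $\mathbb R$ are *jointly mixable* if they have a coupling under which the sum is constant.

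**Lemma 2.1.** *If $L\ge0$ and $\sum_ia_i+L=K$, then for all $\mathbf x\in\mathbb R^d$*

$$
\sum_i\big[(x_i-a_i-L)^+-(a_i-x_i)^+\big]\le\Big(\sum_ix_i-K\Big)^+.\tag{2.1}
$$

*Consequently $(\mathbb E\Sigma-K)^+\le\Lambda(K)\le\underline\pi(K)$.*

*Proof.* Put $y_i=x_i-a_i$. Then $\sum_i\min\{y_i^+,L\}\ge\min\{\sum_iy_i,L\}$, and subtracting both sides from $\sum_iy_i$ gives (2.1). The choices $L=0$ and $a_1=\dots=a_d\to-\infty$ give the lower estimate for $\Lambda$. ∎

We use the following result of Wang and Wang (2016, Theorem 3.2).

**Theorem 2.2.** *Let $\nu_i$ be a probability measure on $[a_i,b_i]$ with mean $m_i$, whose distribution function is concave on $[a_i,b_i]$. If $\max_i(b_i-a_i)\le\sum_j(m_j-a_j)$, then $\nu_1,\dots,\nu_d$ are jointly mixable.*

The original statement concerns decreasing densities. An atom at $a_i$ is included by spreading it over $[a_i,a_i+\varepsilon]$ and taking a weak limit.

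**Definition 2.3.** A distribution is a *convex transform* of a density $g$ if it is the law of $h(Z)$, where $Z\sim g$ and $h$ is convex, increasing and non-constant (van Zwet, 1964). We denote the convex transforms of $\varphi$ by $\mathcal N$. For $0<\gamma\le\frac12$, we denote by $\mathcal T_\gamma$ the convex transforms of the trapezoidal probability density

$$
g(z)=\big(\min\{\kappa,R-|z|\}\big)^+,\qquad \kappa=\sqrt{2\gamma},\quad R=\tfrac12(\kappa+1/\kappa).
$$

The value of $g$ at its $u$-quantile is $\sqrt{2\min\{u,1-u,\gamma\}}$. Hence a non-constant, locally absolutely continuous quantile function $q$ belongs to $\mathcal T_\gamma$ exactly when

$$
u\mapsto q'(u)\sqrt{\min\{u,1-u,\gamma\}}\quad\text{is increasing.}\tag{2.2}
$$

In the limit $\gamma\to0$, this condition says that the density is decreasing.

**Example 2.4.** All lognormal distributions belong to $\mathcal N$. Next, let $f$ be a density that is concave up to its mode $x_0$, decreasing afterwards, and convex on $[x_1,\infty)$. Comparison with tangents gives $2Ff'\le f^2$ before $x_0$ and $2(1-F)|f'|\ge f^2$ after $x_1$. So (2.2) holds whenever $F(x_0)\le\gamma\le1-F(x_1)$.

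In particular, $\mathcal T_{1/3}$ contains the gamma law with shape 2. It therefore contains the convex transforms of this law, which include the gamma laws with smaller shape (van Zwet, 1964) and the Pareto laws. A direct check of (2.2) shows that it also contains the log-logistic laws with shape at most 2.

## 3. Extremal copulas under a convexity condition

In this section we construct the part of the optimal copula that lives in the tails. We work with the variables $Z_i$ in the representation $S_i=h_i(Z_i)$. The densities need not be normalized, which will be useful in Section 4.

**Definition 3.1.** Let $g_1,\dots,g_d$ be continuous and integrable, with $g_i$ positive in the interior of a closed interval $J_i$ and zero elsewhere. Put $\bar G_i(z)=\int_z^\infty g_i$ and $M_i=\int g_i$. The family is *admissible* if

$$
\mathcal K_t=\Big\{\mathbf z\in\prod_iJ_i\colon\sum_i\bar G_i(z_i)\le t\Big\}
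$$

is convex for every $t\le\min_iM_i$.

For probability densities and $t<1$, these are the superlevel sets of the lower Fréchet–Hoeffding bound. The next lemma is proved in Appendix A.

**Lemma 3.2.** *The family $(\varphi,\dots,\varphi)$ is admissible. So is $\big((g-c_i)^+\big)_{i\le d}$, for a trapezoidal density $g$ and any $c_i\in[0,\kappa)$.*

Fix an admissible family. A *block* of mass $p$ is a family of intervals $[l_i,r_i]\subseteq J_i$, possibly unbounded, such that all the measures $\mu_i=g_i\mathbf 1_{[l_i,r_i]}\,dz$ have mass $p$ and

$$
\sum_i\bar G_i(r_i)+p\le\min_iM_i.\tag{3.1}
$$

Given continuous, convex and increasing functions $h_i$, we write $\Sigma=\sum_ih_i(z_i)$. The *mean* of a block is the average of $\Sigma$, which does not depend on the coupling.

Let $\beta\in[0,\infty)^d$ satisfy $|\beta|:=\sum_i\beta_i\le p$. Remove mass $\beta_i$ from the top and mass $|\beta|-\beta_i$ from the bottom of the $i$-th interval. The resulting intervals $[l_i(\beta),r_i(\beta)]$ form a block of mass $p-|\beta|$, which we call *the block $\beta$*. For $\beta\le\beta'$, the difference of the two blocks is called a *shell*. Finally, set

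$$
H_i(\beta)=h_i(r_i(\beta))+\sum_{j\ne i}h_j(l_j(\beta)).
$$

The coupling in part (i) below is the one used by Bernard et al. (2014) and Jakobsons et al. (2016).

**Lemma 3.3.** *Let $\beta\le\beta'$.*

*(i) Every continuous increasing path $\beta(u)$ from $\beta$ to $\beta'$ defines a coupling of the shell, under which $\Sigma$ takes the value $H_i(\beta(u))$ with weight $d\beta_i(u)$.*

*(ii) Each $H_i$ is a convex function of $\mathbf r(\beta)=(r_i(\beta))_i$ on the convex set of finite values of this vector. In particular, if $\mathbf r(\beta)$ is finite and $\max_iH_i\le k$ at both $\beta$ and $\beta'$, then the shell has a coupling with $\Sigma\le k$.*

*Proof.* (i) Place the mass $d\beta_i(u)$ at the point whose $i$-th coordinate is $r_i(\beta(u))$ and whose other coordinates are $l_j(\beta(u))$. The $j$-th coordinate runs through the upper part of the shell with weight $d\beta_j$, and through the lower part with weight $d(|\beta|-\beta_j)$. These are the required marginals.

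(ii) Let $t$ be the left side of (3.1). The finite vectors $\mathbf r(\beta)$ form the convex set $\mathcal K_t\cap\{\mathbf z\le\mathbf r\}$. Moreover, $l_j(\beta)$ is the least number that can replace the $j$-th coordinate of $\mathbf r(\beta)$ without leaving $\mathcal K_t$. It is therefore a convex function of $\mathbf r(\beta)$, and so is $H_i$. For the last claim, apply (i) along the segment from $\mathbf r(\beta)$ to $\mathbf r(\beta')$. ∎

For the rest of this section, assume that the marginals all belong to $\mathcal N$ or all belong to one class $\mathcal T_\gamma$. Take the block formed by the full supports. Then

$$
H_i(\beta)=q_i(1-\beta_i)+\sum_{j\ne i}q_j(|\beta|-\beta_j)
$$

is continuous with values in $[0,\infty]$, and $\mathbf r(\beta)$ is finite whenever all $H_i(\beta)$ are finite. Define

$$
K^-=\min_{|\beta|\le1}\max_iH_i(\beta),\qquad K^+=\min_{|\beta|=1}\sum_iq_i(1-\beta_i).
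$$

On the face $|\beta|=1$ every $H_i$ equals the last sum, so $K^-\le K^+$.

**Proposition 3.4.** *For $k\ge K^-$, the set $\{\beta\colon\max_iH_i(\beta)\le k\}$ has a least element $\beta(k)$. The map $k\mapsto\beta(k)$ is continuous and decreases to $0$. If $\beta_i(k)>0$, then $H_i(\beta(k))=k$.*

*Proof.* The function $H_i$ is increasing in $\beta_j$ for $j\ne i$. Hence the set is closed under coordinatewise minima, and being compact it has a least element. If $\beta_i(k)>0$ and $H_i(\beta(k))<k$, then $\beta_i(k)$ could be decreased, which is impossible.

By Lemma 3.3(ii), $k\mapsto r_i(\beta(k))$ is concave, and hence continuous for $k>K^-$. Continuity at $K^-$ follows from minimality and the continuity of $H$. Finally, $\beta(k)\to0$ because $H$ is finite whenever all $\beta_i>0$. ∎

Applying Lemma 3.3(i) to the path $\beta(k)$, as $k$ decreases from $\infty$ to $K$, gives a coupling of everything outside the block $\beta(K)$. We call it the *outer coupling*. Under it, $\Sigma$ equals the parameter $k$.

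**Theorem 3.5.** *Let the marginals all belong to $\mathcal N$, or all to $\mathcal T_\gamma$.*

*(i) $\underline\pi(K)=\Lambda(K)$ for every $K\notin(K^-,K^+)$.*

*(ii) There is $s\ge K^-$ such that the block $\beta(s)$ has mean $s$ or mass zero. We call such a block central.*

*(iii) Suppose that a central block has a coupling with $\Sigma=s$. Then $\underline\pi(K)=\Lambda(K)$ for every $K$, and one copula attains all these values. Under it, $\Sigma\ge s$ and $\mathbb P(\Sigma>k)=|\beta(k)|$ for $k\ge s$. This law is the least possible law of $\Sigma$ in convex order.*

*Proof.* Let $K\ge K^-$, and suppose that the block $\beta=\beta(K)$ has a coupling with $\Sigma\le K$. We claim that, together with the outer coupling, it gives equality in (2.1) almost surely for

$$
a_j=q_j(|\beta|-\beta_j),\qquad L=K-\sum_ja_j.\tag{3.2}
$$

Indeed, $H_i(\beta)\le K$ gives $a_i\le q_i(1-\beta_i)\le a_i+L$, with equality on the right if $\beta_i>0$. So both sides of (2.1) vanish on the block. Outside the block, one asset is at least $a_i+L$, the others are at most $a_j$, and $\Sigma\ge K$. There both sides equal $\Sigma-K$. Thus the coupling is optimal and $\underline\pi(K)=\Lambda(K)$.

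(i) Let $K\ge K^+$, and let $\beta'$ attain $K^+$. Then $\beta(K)\le\beta'$, and the shell between them is the whole block $\beta(K)$. Lemma 3.3(ii) provides the required coupling.

Now let $K\le K^-$. At every $\beta$, some $H_i$ is at least $K^-$. Starting from any $\beta$, increase such a coordinate by a small step, and repeat until $|\beta|=1$. The functions $\min\{H_i,K^-\}$ are uniformly continuous. So for every $\varepsilon>0$, every block has a coupling with $\Sigma\ge K^--\varepsilon$. Taking $\beta=0$ gives $\underline\pi(K)=\mathbb E\Sigma-K=\Lambda(K)$.

(ii) The integral of $\Sigma-k$ over the block $\beta(k)$ is continuous in $k$. By the couplings just constructed, it is non-negative at $K^-$ and non-positive at $K^+$.

(iii) Combine the given coupling with the outer coupling. For $K\ge s$, its restriction to the block $\beta(K)$ has $\Sigma\le K$, so it is optimal. For $K\le s$ it gives the price $\mathbb E\Sigma-K$. ∎

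**Remark 3.6.** In the cases above with $K\ge K^+$ or $K\ge s$, formula (3.2) gives the optimal subhedge. For continuous marginals its strikes satisfy

$$
F_j(a_j)=\sum_{i\ne j}\big(1-F_i(a_i+L)\big),\qquad j=1,\dots,d.
$$

## 4. Is the central block jointly mixable?

A central block satisfies $H_i\le s$ for all $i$. This is the condition of Theorem 2.2, and we now show that it suffices for trapezoidal blocks.

The idea is to remove thin horizontal layers from the densities. Such layers were used for symmetric densities by Rüschendorf and Uckelmann (2002). Here the functions $h_i$ make the mean of a layer too large, so each layer is combined with some mass from the left endpoints. The difficulty is to ensure that what remains is again mixable.

**Theorem 4.1.** *Consider a block of positive mass for $g_1=\dots=g_d=g$, where $g$ is trapezoidal. Let $h_i$ be finite, continuous, convex and increasing on $[l_i,r_i]$, and let $s$ be the mean of the block. If $H_i(0)\le s$ for all $i$, then the block has a coupling with $\Sigma=s$.*

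*Proof.* A *state* $\omega$ consists of a vector $\mathbf c\in[0,\kappa]^d$ and a block for $g_i=(g-c_i)^+$ whose intervals lie in the given ones. Each $g_i$ is a trapezoid on $[-R_i,R_i]$, where $R_i=R-c_i$. Mass zero is allowed, so the states form a compact set. From now on $l_i,r_i,\mu_i,p$ and $H_i$ refer to the state under consideration.

For $p>0$, let $\mathsf m(\beta)$ be the mean of the block $\beta$, with $\mathsf m(\beta)=\sum_ih_i(r_i(\beta))$ when $|\beta|=p$. This is a sum of averages of quantile functions, so it is jointly continuous in $\omega$ and $\beta/p$. Define

$$
t(\omega)=\min_\beta\mathsf m(\beta),\qquad V(\omega)=\min\int\big(t(\omega)-\Sigma\big)^+,
$$

where the second minimum is over all couplings of the state. Set $V=0$ if $p=0$. Then $V$ is continuous.

Every minimizer $\beta^*$ of $\mathsf m$ satisfies

$$
H_i(\beta^*)\le t(\omega)\quad\text{for all }i.\tag{4.1}
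$$

If $|\beta^*|=p$, this is an equality. Otherwise, if it failed, a small increase of $\beta_i^*$ would lower the mean.

The given block has $t(\omega)=s$. Indeed, suppose that $t(\omega)<s$. By (4.1) and the convexity in Lemma 3.3(ii), the shell from $0$ to $\beta^*$ has a coupling with $\Sigma<s$ almost everywhere. The block $\beta^*$ has mean less than $s$ as well, which is a contradiction.

It therefore suffices to prove that $V\equiv0$, since a coupling with $\Sigma\ge s$ and mean $s$ has $\Sigma=s$. Fix $\eta>0$ and let $\omega$ maximize $V-\eta p$. We show that $p=0$. This gives $V\le\eta$ on all states, and $\eta$ is arbitrary. So assume that $p>0$, and write $t=t(\omega)$ and $\Delta_i=r_i-l_i$.

*Step 1: $H_i(0)\le t$ for all $i$, and $0$ is the only minimizer of $\mathsf m$.* No shell from $0$ to some $\beta\ne0$ has a coupling with $\Sigma\ge t$. Otherwise, passing to the block $\beta$ would lower $p$ without lowering $V$. In particular, $H_i(0)\le t$.

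Suppose that $\beta^*\ne0$ is a minimizer. By (4.1) and Lemma 3.3(ii), the shell from $0$ to $\beta^*$ has a coupling with $\Sigma\le t$. Since $\mathsf m(0)\ge t=\mathsf m(\beta^*)$, this coupling has $\Sigma=t$, which we have just excluded. Hence $0$ is the only minimizer, and $\mathsf m(0)=t$.

*Step 2: a mixable layer.* Let $U_i$ be uniform on $[l_i,r_i]$. We claim that

$$
\sum_i\mathbb Eh_i(U_i)\ge t.\tag{4.2}
$$

Let $P_i$ be the measure $\mu_i/p$ rescaled to $[0,1]$, and let $m_i$ be its mean. The set $\mathcal K_{t'}$, where $t'$ is the left side of (3.1), contains all the points $\mathbf r-\Delta_i\mathbf e_i$. Its convexity gives $P_i((x,1])+P_j((1-x,1])\le1$ for $i\ne j$. Integrating over $x$ yields $m_i+m_j\le1$.

Say that $m_1$ is the largest mean, and put $\theta=(m_1-\frac12)^+/(1-m_1)$. With $\lambda$ the Lebesgue measure on $[0,1]$, consider the signed measures

$$
\lambda+\theta\delta_1-(1+\theta)P_1\qquad\text{and}\qquad\lambda+\theta\delta_0-(1+\theta)P_j,\quad j\ne1.
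$$

Each has mass zero and a non-negative first moment. Since $P_i$ has a concave density, each is non-positive on an open interval and non-negative outside it. Comparing a convex increasing function with its chord over that interval shows that its integral is non-negative. Summing these inequalities for the functions $h_i$ gives

$$
\sum_i\mathbb Eh_i(U_i)+\theta H_1(0)\ge(1+\theta)t.
$$

Now (4.2) follows from Step 1.

Since $\sum_ih_i(l_i)\le t$, there is $\tau\in[0,1]$ such that the measures

$$
\nu_i=(1-\tau)\,\mathrm{Law}(U_i)+\tau\delta_{l_i}
$$

satisfy $\sum_i\int h_i\,d\nu_i=t$. Their images under $h_i$ have concave distribution functions. The inequalities $H_i(0)\le t$ are exactly the condition of Theorem 2.2. Hence the $\nu_i$ have a coupling with $\Sigma=t$.

*Step 3: removing the layer leaves a state.* For small $\varepsilon>0$, put

$$
c_i^\varepsilon=c_i+(1-\tau)\varepsilon/\Delta_i,\qquad r_i^\varepsilon=\min\{r_i,R-c_i^\varepsilon\}.
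$$

The layer removed from $\mu_i$ has mass $(1-\tau)\varepsilon-O(\varepsilon^2)$. Move each left endpoint so that the remaining mass is $p^\varepsilon=p-\varepsilon-A\varepsilon^2$, where $A$ is a large constant. Call the result $\omega_\varepsilon$.

We must check (3.1) for each $M_j$. The left side of (3.1) and the mass $M_j$ decrease, respectively, by

$$
\varepsilon+A\varepsilon^2+(1-\tau)\varepsilon\sum_i\frac{R_i-r_i}{\Delta_i}+O(\varepsilon^2)
\qquad\text{and}\qquad
(1-\tau)\varepsilon\frac{2R_j}{\Delta_j}+O(\varepsilon^2),
$$

where the error terms do not depend on $A$. Only an index $j$ for which (3.1) holds with equality needs attention. For such $j$ it suffices to show that

$$
D:=\frac{R_j+l_j}{\Delta_j}\ \le\ B:=\sum_{i\ne j}B_i,\qquad\text{where }B_i=\frac{R_i-r_i}{\Delta_i}.
$$

The convex set $\mathcal K_{M_j}$ contains the points $\mathbf r-\Delta_i\mathbf e_i$. It also contains the point $\mathbf w$ with $w_j=-R_j$ and $w_i=R_i$ for $i\ne j$. It therefore contains

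$$
\frac{\mathbf w+\sum_{i\ne j}B_i(\mathbf r-\Delta_i\mathbf e_i)}{1+B}=\mathbf r-\frac{1+D}{1+B}\Delta_j\mathbf e_j.
$$

At $\mathbf r-\Delta_j\mathbf e_j$ the sum $\sum_i\bar G_i$ already equals $M_j$, and $\bar G_j$ is strictly decreasing. This forces $D\le B$. So $\omega_\varepsilon$ is a state.

*Step 4: $t(\omega_\varepsilon)\ge t-o(\varepsilon)$.* Let $\beta^\varepsilon$ minimize the mean for $\omega_\varepsilon$, and let $[l_i^*,r_i^*]$ be the corresponding intervals. By Step 1 and continuity, $\beta^\varepsilon\to0$, so $l_i^*\to l_i$ and $r_i^*\to r_i$. Put $\beta_i=\mu_i((r_i^*,r_i])$. Then $\beta_i=\beta_i^\varepsilon+o(\varepsilon)$.

The block $\beta$ of $\omega$ and the block $\beta^\varepsilon$ of $\omega_\varepsilon$ have the same right endpoints, and their masses differ by $\varepsilon+o(\varepsilon)$. In the $i$-th coordinate, their difference has two parts. The first is the uniform layer on $[l_i^*,r_i^*]$, of mass $(1-\tau)\varepsilon+o(\varepsilon)$. The second has constant sign and is carried by the interval between $l_i(\beta)$ and $l_i^*$, which shrinks to $l_i$. Its signed mass must be $\tau\varepsilon+o(\varepsilon)$.

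The integrals of $\Sigma-t$ over the two blocks thus differ by

$$
\varepsilon\Big(\sum_i\int h_i\,d\nu_i-t\Big)+o(\varepsilon)=o(\varepsilon).
$$

The integral for $\omega$ is non-negative, and the masses tend to $p>0$. This proves the claim.

Finally, the measures removed in Step 3, once normalized, converge weakly to the $\nu_i$. By Step 2, they have a coupling with $\int|\Sigma-t|=o(\varepsilon)$. Together with Step 4, this gives $V(\omega)\le V(\omega_\varepsilon)+o(\varepsilon)$. Since $p^\varepsilon\le p-\varepsilon$, the state $\omega_\varepsilon$ has a larger value of $V-\eta p$ for small $\varepsilon$. This is the desired contradiction. ∎

**Theorem 4.2.** *Let $F_1,\dots,F_d\in\mathcal T_\gamma$.*

*(i) $\underline\pi(K)=\Lambda(K)$ for every strike, and $\Sigma$ has a least element in convex order.*

*(ii) Let $F_i$ have mean $m_i$ and support with endpoints $a_i<b_i\le\infty$. Then $F_1,\dots,F_d$ are jointly mixable if and only if $\max_i(b_i-a_i)\le\sum_j(m_j-a_j)$.*

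*Proof.* For (i), apply Theorem 4.1 to a central block and use Theorem 3.5(iii). Sufficiency in (ii) is Theorem 4.1 for the full supports. Necessity holds because $S_i=\sum_jm_j-\sum_{j\ne i}S_j$ in a joint mix. ∎

**Remark 4.3.** For marginals in $\mathcal N$, the conclusion of (i) holds as soon as each $q_i$ satisfies (2.2), with a common $\gamma$, on the quantile interval $[|\beta(s)|-\beta_i(s),\,1-\beta_i(s)]$ of a central block. Indeed, Theorem 4.1 uses $h_i$ only on the block.

## 5. Applications in model-free finance

We now take Black–Scholes marginals $S_i=h_i(Z_i)$, where

$$
h_i(z)=w_i\exp\big(\sigma_i\sqrt T\,z-\sigma_i^2T/2\big),\qquad w_i,\sigma_i>0.
$$

Let $w=\sum_iw_i$ be the forward price of the basket, and put $\ell_i=w_i\sigma_i$. By Theorem 3.5, $\Lambda$ is the sharp lower bound outside $(K^-,K^+)$ for all values of the parameters. The next result treats the remaining strikes.

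**Theorem 5.1.** *(i) Suppose that $2\max_i\ell_i<\sum_i\ell_i$. Then there is $T_0>0$ such that, for all $T\le T_0$,*

$$
\underline\pi(K)=\Lambda(K)\quad\text{for every strike }K.
$$

*One copula attains all these values, so $\Sigma$ has a least element in convex order.*

*(ii) Suppose that $2\max_i\ell_i>\sum_i\ell_i$. As $T\to0$, the equality $\underline\pi=\Lambda$ holds outside an interval of length $O(T)$ that converges to a point $k_0<w$. Inside this interval, $\underline\pi-\Lambda=O(e^{-c/T})$ for some $c>0$.*

*Proof.* We show in Appendix B that, under the assumption of (i), a central block is mixable for small $T$. Theorem 3.5(iii) then applies.

For (ii), let $\ell_1$ be the largest. The function $w_1e^{-\sigma_1x}+\sum_{j\ge2}w_je^{\sigma_jx}$ attains its minimum $k_0<w$ at some $x_0>0$. Let $k_T$ be the minimum of $h_1(-z)+\sum_{j\ge2}h_j(z)$, attained at $z_T$. Then $k_T\to k_0$ and $z_T\sqrt T\to x_0$.

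The coupling $(-Z,Z,\dots,Z)$ has $\Sigma\ge k_T$, which settles all strikes $K\le k_T$. Next take $\beta_1=\Phi(z_T)$ and $\beta_j=\bar\Phi(z_T)/(d-1)$ for $j\ge2$. Then $q_j(1-\beta_j)=h_j(z_T+O(\sqrt T))$, so $K^+\le k_T+O(T)$. For the strikes in between, $\underline\pi(K)-\Lambda(K)\le\mathbb E(K-\Sigma)^+$ under any coupling. This is exponentially small because $K$ stays below $w$ by a fixed amount. ∎

For longer maturities, Section 4 gives a criterion that can be checked from the marginals alone.

**Corollary 5.2.** *Let $v_i=\sigma_i\sqrt T$. Suppose that $v_i\ge0.4$ for all $i$, and that a central block satisfies $l_i(\beta(s))\ge-1.4v_i-0.58$ for all $i$. Then $\underline\pi(K)=\Lambda(K)$ for every strike.*

*Proof.* We apply Remark 4.3 with $\gamma=\frac12$. Let $\chi=\varphi/\bar\Phi$ and $z=\Phi^{-1}(u)$. The logarithmic derivative in $z$ of the function in (2.2) is $v_i+z+\frac12\chi(-z)$ for $z<0$, and $v_i+z-\frac12\chi(z)$ for $z>0$. The function $\chi$ is convex with $\chi'<1$ (Sampford, 1953). Hence, for $x\ge0$,

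$$
\sqrt{2/\pi}+2x/\pi\le\chi(x)\le\sqrt{2/\pi}+x.
$$

Both derivatives are therefore non-negative on the block. ∎

The results for decreasing densities apply only when $l_i(\beta(s))\ge-v_i$ for all $i$.

## 6. Conclusion

The lowest price of a basket call is given by a portfolio with one call and one put per asset for all marginals in $\mathcal T_\gamma$, and for short-dated Black–Scholes baskets without a dominant asset. For every lognormal basket, the same holds outside an explicit interval of strikes. We expect that this interval can always be removed. By Theorem 3.5, it would suffice to prove that the central block is mixable for all marginals in $\mathcal N$.

## Appendix A. Proof of Lemma 3.2

Let $G$ be the distribution function of a symmetric density of mass $M_*=\min_iM_i$, and set

$$
\psi(x,y)=G^{-1}(G(x)+G(y)),\qquad x+y<0.
$$

Suppose that $\psi$ is convex. Since it is also increasing, induction shows that $G^{-1}(\sum_iG(y_i))$ is convex and increasing on the convex set where the sum is less than $M_*$. If the functions $y_i=G^{-1}\circ\bar G_i$ are convex as well, then $\mathcal K_t$ is convex for $t<M_*$. The case $t=M_*$ follows by taking the closure.

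For the normal density, $y_i(z)=-z$ and $-\psi(x,y)=\Phi^{-1}\big(\mathbb P(x\le Z\le-y)\big)$. The right side is concave by the inequality of Ehrhard (1983), applied to intervals.

For trapezoids, let $G$ belong to the smallest one, with support $[-R_*,R_*]$. The gradient of $\psi$ is locally Lipschitz in the interior of its domain, so it suffices to check convexity on the following regions.

- If $\psi$ lies on the rising side, then $\psi+R_*=\sqrt{(x+R_*)^2+(y+R_*)^2}$.
- If $x$ lies on the falling side, then $y$ lies on the rising side and $R_*-\psi=\sqrt{(R_*-x)^2-(y+R_*)^2}$, which is concave. The same holds with $x$ and $y$ exchanged.
- In the remaining case, $G$ is convex near $x$ and $y$, and $G^{-1}$ is convex near $G(x)+G(y)$.

Finally, let $\gamma_i=(\kappa-c_i)^2/2$, $\gamma_*=\min_i\gamma_i$ and $u=\bar G_i(z)$. Then

$$
y_i'(z)=-\sqrt{\frac{\min\{u,M_i-u,\gamma_i\}}{\min\{u,M_*-u,\gamma_*\}}}.
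$$

We have $\gamma_*\le\gamma_i$ and $M_*-\gamma_*\le M_i-\gamma_i$. Comparing logarithmic derivatives shows that the fraction increases in $u$. Hence $y_i$ is convex. ∎

## Appendix B. Mixability of the central block for short maturities

Assume that $2\max_i\ell_i<\sum_i\ell_i$, which forces $d\ge3$. We first show that mixability of truncated normal densities is stable, uniformly in the level of truncation.

**Lemma B.1.** *There are $\eta>0$ and $N_0$ with the following property. Let $N\ge N_0$, and let $f_i=(1+e_i)\varphi$ be densities on $[-N,N]$ with $|e_i|\le\eta$. Assume that they have equal masses and that $\sum_i\ell_i\int\xi f_i(\xi)\,d\xi=0$. Then they have a coupling on $\mathcal H=\{\xi\colon\sum_i\ell_i\xi_i=0\}$.*

*Proof.* Let $\mathbf a\in\mathcal H$. For small $t$, the lengths $\ell_i\sqrt{1-t^2a_i^2}$ satisfy the polygon inequality, so they are the sides of a closed planar polygon. This yields a correlation matrix that dominates $t^2\mathbf a\mathbf a^\top$ and annihilates $(\ell_i)_i$. Averaging over a basis of $\mathcal H$ gives a Gaussian measure $\Gamma$ that has standard marginals and is non-degenerate on $\mathcal H$. Its correlations lie in $(-1,1)$. We may therefore fix $n$ such that, for all $i$ and all values of $\xi_i$,

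$$
\Gamma\big(\max_j|\xi_j|\le\max\{n,|\xi_i|\}\,\big|\,\xi_i\big)\ge\tfrac34.\tag{B.1}
$$

For the same reason, the restriction of $\Gamma$ to $[-N,N]^d$ has marginals $(1+o(1))\varphi$, uniformly on $[-N,N]$, as $N\to\infty$.

Subtracting these marginals from the $f_i$ leaves functions $e_i'\varphi$ with $|e_i'|\le2\eta$, which satisfy the same linear constraints. We construct a function $U$ on $[-N,N]^d$ such that $U\Gamma$ has marginals $e_i'\varphi$ and $|U|\le C\eta$, with $C$ independent of $N$. For small $\eta$, the measure $(1+U)\Gamma$ on $[-N,N]^d$ is then the required coupling.

On $A_i=\{n<|\xi_i|=\max_j|\xi_j|\le N\}$, put $U=u_i(\xi_i)$. For $n<|\xi_i|\le N$, the marginal conditions read

$$
u_i(\xi_i)\,\Gamma(A_i\mid\xi_i)+\sum_{j\ne i}\mathbb E_\Gamma[u_j(\xi_j)\mathbf 1_{A_j}\mid\xi_i]=e_i'(\xi_i).
$$

By (B.1) this system is diagonally dominant, so it has a solution with $|u_i|\le4\eta$. The residual marginals are supported in $[-n,n]$, are bounded by $6\eta\varphi$, and satisfy the linear constraints.

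On the fixed set $Q=\mathcal H\cap[-n,n]^d$, put $U=\sum_jv_j(\xi_j)$. By (B.1), the marginal densities of $\Gamma|_Q$ are bounded below, and its bivariate marginal densities are bounded above. The map

$$
\mathbf v\mapsto\Big(\mathbb E_{\Gamma|_Q}\Big[\sum_jv_j(\xi_j)\,\Big|\,\xi_i\Big]\Big)_i
$$

is therefore self-adjoint on the product of the marginal $L^2$ spaces. It is the identity plus an integral operator with bounded kernel.

An element of its null space satisfies $\sum_jv_j(\xi_j)=0$ on $Q$. Differentiating along $\mathcal H$ in the sense of distributions gives $v_i'(\xi_i)/\ell_i=v_j'(\xi_j)/\ell_j$. Since $d\ge3$, these two coordinates vary independently. Hence $v_j(\xi)=a\ell_j\xi+b_j$ with $\sum_jb_j=0$. The linear constraints say exactly that the residual is orthogonal to this null space. The Fredholm alternative gives a solution of norm $O(\eta)$ in $L^2$, and the bounded kernel gives the same bound in $L^\infty$. ∎

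*Proof that a central block is mixable.* Put $\varepsilon=\sqrt T$. The positive constants $c$ and $C$ depend only on the weights and volatilities. We first fix a large $N$, and then let $T\to0$.

*Step 1: the location of the block.* Fix a small $\rho>0$ and let $\beta_i'=\bar\Phi(\rho/\varepsilon)$ for all $i$. Then

$$
H_i(\beta')\to w_ie^{\sigma_i\rho}+\sum_{j\ne i}w_je^{-\sigma_j\rho}<w.
$$

Thus $\beta(k)\le\beta'$ for $k\in[w-T,w]$, and the block $\beta(k)$ has mean $w+O(e^{-c/T})$. At $k=w$ its mean is at most $w$, because $\Sigma\ge w$ under the outer coupling. By continuity there is a central block with $s\in[w-T,w]$.

Denote its intervals by $[l_i,r_i]$. We have $H_i=s$ for all $i$, and

$$
\Phi(l_j)=\sum_{i\ne j}\bar\Phi(r_i),\qquad c/\varepsilon\le|l_j|\le r_i\le C/\varepsilon\quad(i\ne j).\tag{B.2}
$$

The upper bound follows from $h_i(r_i)\le w$. Let $z_0=O(\varepsilon)$ solve $\sum_ih_i(z_0)=s$, and set $x_i^*=h_i(z_0)$.

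*Step 2: partners for the tails.* To each $i$ and each $z\in[l_i,r_i]$ with $|z|\ge N-1$, we attach a point of the block that has $\Sigma=s$ and $i$-th coordinate $z$. We then estimate the *load* on the other coordinates. This is the density induced on them by the weight $\varphi(z)\,dz$, divided by $\varphi$.

For $z<0$, let all other coordinates take a common value $z'$. Choose $\theta<1$ such that $\ell_i<\theta\sum_{j\ne i}\ell_j$ for all $i$. The tangent lines of the $h_j$ at $0$ show that $z'\le\theta|z|$, and $z'>0$ for small $T$. By (B.2), the point lies in the block and $|dz'/dz|\ge c$. The load is therefore at most $Ce^{-cN^2}$.

For $z>0$, use the straight segment in price space that joins the point $\big(h_i(r_i),(h_j(l_j))_{j\ne i}\big)$ to $\mathbf x^*$. Both endpoints have sum $s$. For $u\in[0,1]$, the normal coordinates along the segment are

$$
z_i^+(u)=h_i^{-1}\big((1-u)h_i(r_i)+ux_i^*\big),\qquad z_j^-(u)=h_j^{-1}\big((1-u)h_j(l_j)+ux_j^*\big).
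$$

Their first and second derivatives are of exact order $1/\varepsilon$, and both functions are concave. In the range $z_i^+\ge N-1$, the quantity $z_i^+$ is of exact order $(1-u)/\varepsilon$. Comparison with the chords gives

$$
z_i^+\ge(1-u)r_i+cu\,z_i^+,\qquad(1-u)l_j\le z_j^-<0.
$$

With $D_i=(r_i^2-l_j^2)/2\ge0$, the load on coordinate $j$ at $z_j^-(u)$ is thus at most

$$
\sum_{i\ne j}\frac{|\dot z_i^+(u)|}{\dot z_j^-(u)}\exp\big(-(1-u)^2D_i-cu\,z_i^+(u)^2\big),\tag{B.3}
$$

where only indices with $z_i^+(u)\ge N-1$ contribute. Concavity also gives $|\dot z_i^+(0)|\le r_i-c/\varepsilon$ and $\dot z_j^-(0)\ge|l_j|$. So there are constants $c_0,u_0>0$ such that the fraction in (B.3) is at most $(1-c_0)r_i/|l_j|$ for $u\le u_0$. We distinguish three ranges.

- For $u\ge u_0$, the sum (B.3) is at most $Ce^{-cN^2}$.
- For $\varepsilon\le u\le u_0$, it is at most $Ce^{-c/\varepsilon}$.
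- For $u\le\varepsilon$, the terms with $D_i\ge\varepsilon^{-1/2}$ are $o(1)$. For the other terms, $r_i/|l_j|\to1$ and $\varepsilon D_i\to0$. The identity in (B.2) and $\bar\Phi(x)\sim\varphi(x)/x$ give $\sum_{i\ne j}e^{-D_i}|l_j|/r_i\to1$. Hence (B.3) is at most $1-c_0+o(1)$.

In summary, for large $N$ and small $T$, the total load is at most $1-c_0/2$ everywhere. It is at most $Ce^{-cN^2}$ on $[-N-1,N+1]$.

*Step 3: removing the tails.* Put $\xi_i(z)=(h_i(z)-x_i^*)/(\ell_i\varepsilon)$. As $T\to0$, this converges to $z$ in $C^1$ on compact sets. Let $O_i$ be the part of $[l_i,r_i]$ where $|\xi_i|>N$.

Given weights $f_i$ on $O_i$, place the mass $f_i(z)\,dz$ at the point attached to $(i,z)$. The resulting measure has $\Sigma=s$. Its $j$-th marginal is $f_j+(\mathcal Af)_j$, where $\mathcal A$ is a positive linear operator. By Step 2, the map $f\mapsto\varphi-\mathcal Af$, restricted to the sets $O_j$, preserves $\{0\le f\le\varphi\}$. It is a contraction in the norm $\max_i\sup|f_i/\varphi|$. Its fixed point gives a positive measure with $\Sigma=s$ whose marginals equal $\varphi$ on the sets $O_j$.

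The remaining measures have equal masses and mean $s$. In the variables $\xi_j$, they have densities $(1+e_j)\varphi$ on $[-N,N]$, with $|e_j|\le Ce^{-cN^2}+o(1)$. The condition $\Sigma=s$ becomes $\sum_j\ell_j\xi_j=0$. For large $N$ and small $T$, Lemma B.1 provides a coupling of the remainder on this hyperplane. Adding the two couplings completes the proof. ∎
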